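\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathfrak{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LD}{\mathcal{L}_{\partial}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Geom}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\VDF}{\mathrm{VDF}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\DCF}{\mathrm{DCF}_0}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\ev}{ev}

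\title{Forking and definable types in valued differential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe forking, over arbitrary sets of imaginaries, in Scanlon's theory of
valued fields with a contractive derivation. A formula does not fork over an
algebraically closed set exactly when it lies in an $\ACVF$-type on a finite jet
space which is definable over that set and contractive up to a degree depending
only on the formula. We prove that the definable types and the stably dominated
types form strict pro-definable sets. We also show that no single
$\ACVF$-formula detects forking, which answers a question of Rideau and Simon,
and that independence agrees with $\ACVF$-independence of prolongations over
spherically complete models, but not over all models.
\end{abstract}

\maketitle

Let $a$ be a tuple in a differentially closed field of characteristic zero and
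$A\subseteq B$ be differential subfields. Then $a$ is independent from $B$ over
$A$ exactly when its prolongation $\nabla a=(a,\partial a,\partial^2a,\dots)$ is
algebraically independent from $B$ over $A$. We study what becomes of this in
Scanlon's theory $\VDF$ \cite{Sca} of existentially closed valued fields with a
contractive derivation, whose reduct to valued fields is $\ACVF$.

Rideau and Simon \cite{RS} proved that a global type of $\VDF$ is definable, or
invariant, over an algebraically closed set $A$ if and only if its prolongation
is so in $\ACVF$. They deduced that $\phi(x)$ does not fork over $A$ if and only
if no $\ACVF$-formula $\psi$ with $\phi(x)\leftrightarrow\psi(\nabla x)$ forks.
Here the parameters of $\psi$ range over an $|A|^+$-saturated model. They end
their paper by asking whether one well-chosen $\psi$ could be enough.

It cannot, but there is a finite criterion of another kind: one keeps any
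$\psi$ and restricts the types. Call an $\ACVF$-type on a jet space
$N$-contractive if it implies $v(\partial P)\geq v(P)$ for the polynomials $P$ of
degree at most $N$. Our main result, Theorem~\ref{thm:main}, says that a formula
does not fork over $A=\acl(A)$ if and only if its jet version lies in an
$A$-definable $N$-contractive type. The integer $N$ depends neither on $A$ nor on
the parameters. In particular every non-forking formula lies in an $A$-definable
type of $\VDF$, and non-forking is expressed by one existential formula over $A$.
The closest earlier results are Rideau's \cite{Rid}, for formulas with parameters
in $A$, and that of Simon and Starchenko \cite{SS}, who obtained density of
definable types among non-forking types over models in a class of dp-minimal
theories. The theory $\VDF$ has infinite dp-rank.

The first section shows that definable contractive types come from $\VDF$. In
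the second, we prove that the spaces of definable types and the stable
completions of $\VDF$ are strict pro-definable, and we extract the bound $N$.
Strict pro-definability of the stable completion is due to Hrushovski and Loeser
\cite{HL} for $\ACVF$, where it is the starting point of their topological
theory, and to Hils, Kamensky and Rideau \cite{HKR} for separably closed valued
fields. We follow the method of pairs developed by Cubides Kovacsics, Hils and Ye
\cite{CHY} after Poizat \cite{Poi}; see also \cite{HH}. The third section is about
forking. The last one contains the counterexample. It also shows that the
description of independence recalled above fails in $\VDF$ over some models,
although it holds over spherically complete ones (Proposition~\ref{prop:indep}).

\subsection*{Notation}

All valued fields have residue characteristic zero. We write $v$ for the
valuation, $\OO$ and $\mm$ for its ring and ideal, and $k(F)$ and $\Gamma(F)$ for
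the residue field and value group of $F$. A derivation $D$ from $F$ to an
extension is \emph{contractive} if $v(Dz)\geq v(z)$ for all $z\in F$. Let $\LL$ be
the language of valued fields and $\LD=\LL\cup\{\partial\}$. We work in a monster
model $\U$ of $\VDF$. Parameter sets may contain imaginaries, and $\acl$ and
$\dcl$ are computed in $\U^{\mathrm{eq}}$. Types are $\LD$-types unless they are
called $\LL$-types, in which case definability, invariance and forking refer to
$\ACVF$. The letters $x$ and $y$ denote finite tuples of field variables, $F\{x\}$
is the ring of differential polynomials and $F\gen a$ the differential field
generated by $a$. We put $\nabla_na=(a,\dots,\partial^na)$. If $p=\tp(a/M)$, then
$\nabla p$ and $\nabla_np$ are the $\LL$-types of $\nabla a$ and $\nabla_na$
over $M$.

A model of $\VDF$ has a differentially closed residue field, a non-trivial
divisible value group and constants of every value. It is also
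$\partial$-henselian: if $P\in\OO\{X\}$, $a\in\OO$, $P(a)\in\mm$ and some partial
derivative of $P$ is a unit at $a$, then $P$ has a zero in $a+\mm$.

\begin{fact}[\cite{Sca}, see also \cite{Rid}]\label{f:sca}
The theory $\VDF$ is complete and is the model completion of the theory of valued
fields with a contractive derivation. It eliminates quantifiers in $\LD$ and in
the language with sorts for the field, $k$ and $\Gamma$. A spherically complete
valued field with a contractive derivation and a differentially closed residue
field is $\partial$-henselian.
\end{fact}

Hence $\VDF$ is $\NIP$, and $k$ and $\Gamma$ are stably embedded and pure. We will
also use the following consequence.
\begin{enumerate}
\item[$(*)$] Let $M\prec N$ be models, $F$ a contractive extension of $M$, and
suppose that $N$ is $|F|^+$-saturated. Any two embeddings $k(F)\to k(N)$ and
$\Gamma(F)\to\Gamma(N)$, of differential fields over $k(M)$ and of ordered groups
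over $\Gamma(M)$, are induced by an embedding $F\to N$ over $M$.
\end{enumerate}

\begin{fact}[\cite{Rid}]\label{f:rid}
The theory $\VDF$ eliminates imaginaries in the geometric sorts $\Geom$. If
$A=\acl(A)$, every non-empty $A$-definable set lies in a global $A$-definable
type. An invariant type $p$ is stably dominated if and only if $\nabla p$ is
orthogonal to $\Gamma$.
\end{fact}

\begin{fact}[\cite{RS}]\label{f:rs}
Let $A=\acl(A)$. A global type $p(x)$ is $A$-definable (respectively
$A$-invariant) if and only if $\nabla p$ is $\Geom(A)$-definable (respectively
$\Geom(A)$-invariant).
\end{fact}

Let $M\subseteq F$ be valued fields. Non-zero elements $f_1,\dots,f_l$ of $F$ are
\emph{separated} over $M$ if $v(\sum m_jf_j)=\min v(m_jf_j)$ for all $m_j\in M$.
The extension is \emph{separated} if every finite dimensional $M$-subspace of $F$
has a separated basis. It is \emph{tame} if, moreover, every element of
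$\Gamma(F)$ in the convex hull of $\Gamma(M)$ is infinitesimally close to an
element of $\Gamma(M)$. Tame extensions form an elementary class of pairs.

\begin{fact}[\cite{Bau}, \cite{CD}]\label{f:tame}
Every extension of a spherically complete field is separated. An extension
$M\subseteq F$ of models of $\ACVF$ is tame if and only if every $\LL$-type over
$M$ realised in $F$ is definable. In particular, the $\LL$-type of $c$ over $M$
is definable if and only if $M(c)^{\alg}$ is tame over $M$.
\end{fact}

Let $M$ be algebraically closed. An extension $F$ of $M$ is \emph{free} from
another extension $M'$ if $k(F)$ and $k(M')$ are algebraically independent over
$k(M)$ and $\Gamma(F)\cap\Gamma(M')=\Gamma(M)$. This is the case when $F=M(c)$ and
$c$ realises over $M'$ an $M$-invariant $\LL$-type.

\begin{fact}[{see \cite[Chapter 12]{HHM}}]\label{f:free}
If $F$ is free from $M'$, elements of $F$ which are separated over $M$ are
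separated over $M'$.
\end{fact}

If $M\gen a$ is separated over $M$, every finite dimensional subspace of $M\{x\}$
has a basis $(P_j,Q_i)$ such that the $P_j(a)$ are separated and $Q_i(a)=0$. We
say that such a basis is \emph{adapted} to $a$.

\section{Contractive types}

Let $\bar x=(x_0,\dots,x_n)$ consist of $n+1$ copies of $x$ and let
$M\models\VDF$. The rule $\partial x_i=x_{i+1}$ extends the derivation of $M$ to a
derivation $M[x_0,\dots,x_{n-1}]\to M[\bar x]$.

\begin{definition}[Contractive type]
An $\LL$-type $q(\bar x)$ over $M$ is \emph{$N$-contractive} if it contains
$v(\partial P)\geq v(P)$ for every $P\in M[x_0,\dots,x_{n-1}]$ of degree at most
$N$. It is \emph{contractive} if this holds for all $N$.
\end{definition}

Every $\nabla_np$ is contractive. Contractive types are a valued version of
differential kernels \cite{Lan}. To prolong them we need to extend derivations
that take values outside their domain. For $D(F)\subseteq F$, extension results
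of this kind are in \cite{Sca} and \cite[Chapter 6]{ADH}. The last step below is
the argument of Ingleton's Hahn--Banach theorem \cite{Ing}.

\begin{lemma}\label{lem:HB}
Let $F\subseteq L$ be valued fields, with $L$ algebraically closed and
spherically complete. Every contractive derivation $D:F\to L$ extends to a
contractive derivation of $L$.
\end{lemma}

\begin{proof}
By Zorn's lemma, we may assume that $D$ has no contractive extension to a larger
subfield of $L$. Recall that $D$ extends uniquely to $F^{\alg}$. The non-zero $z$
with $v(Dz)\geq v(z)$ form a multiplicative group.

Let $F'$ be the strict henselisation of $F$. Its valuation ring is a union of
localisations of rings $\OO_F[z]$, where $z$ is a root of a monic $f\in\OO_F[X]$
and $f'(z)$ is a unit. Since $Dz=-f^D(z)/f'(z)\in\OO_L$, we get
$D(\OO_{F'})\subseteq\OO_L$. Every non-zero element of $F'$ is the product of a
unit and an element of $F$. So $D$ is contractive on $F'$, and $F=F'$.

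If $F\neq F^{\alg}$, there are now $m>1$ and $z$ such that $z^m\in F$ and $v(z)$
has order $m$ modulo $\Gamma(F)$. Then $1,z,\dots,z^{m-1}$ are separated and
$Dz/z=D(z^m)/(mz^m)\in\OO_L$. So $D$ is contractive on $F(z)$, a contradiction.

Finally, suppose that $z\in L\setminus F$. The balls
$\{w\in L : v(w-Dc)\geq v(z-c)\}$, for $c\in F$, meet pairwise because
\[v(Dc-Dc')\geq v(c-c')\geq\min(v(z-c),v(z-c')).\]
Choose $Dz$ in their intersection. Then $D$ is contractive on each $z-c$. As $F$
is algebraically closed, it is contractive on $F(z)$, again a contradiction.
\end{proof}

\begin{corollary}\label{cor:sph}
Every model of $\VDF$ has a spherically complete elementary extension.
\end{corollary}

\begin{proof}
Extend the derivation to a maximal immediate extension by Lemma~\ref{lem:HB}. The
differential residue field and the value group do not change, so
Fact~\ref{f:sca} applies.
\end{proof}

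\begin{proposition}\label{prop:lift}
Every definable contractive global $\LL$-type $q(\bar x)$ is equal to $\nabla_np$
for some definable global type $p$.
\end{proposition}

\begin{proof}
Let $M\prec\U$ be spherically complete with $q$ definable over $M$, and let
$c=(c_0,\dots,c_n)$ realise $q|M$. Let $L$ be a maximal immediate extension of
$M(c)^{\alg}$. As $q$ is contractive, $P(c)=0$ implies $(\partial P)(c)=0$. So
$P(c)\mapsto(\partial P)(c)$ defines a contractive derivation
$M(c_0,\dots,c_{n-1})\to L$. Extend it to $L$ by Lemma~\ref{lem:HB}, and embed $L$
in a model of $\VDF$. Then $\nabla_nc_0=c$.

The extension $L/M$ is separated, and $\Gamma(L)=\Gamma(M(c)^{\alg})$, so it is
tame. By Fact~\ref{f:tame} and quantifier elimination, $\tp(c_0/M)$ is definable.
Let $p$ be its global definable extension. The types $\nabla_np$ and $q$ are
definable over $M$ and agree on $M$, so they are equal.
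\end{proof}

Over a spherically complete model, contractivity is inherited by invariant
extensions. This gives the expected description of independence.

\begin{proposition}\label{prop:indep}
Let $M\prec\U$ be spherically complete and $B\supseteq M$ be a differential
subfield of $\U$. Then $\tp(a/B)$ does not fork over $M$ if and only if the
$\LL$-type of $\nabla a$ over $B$ does not fork over $M$.
\end{proposition}

\begin{proof}
In $\NIP$ theories, a global type does not fork over a model if and only if it is
invariant over it \cite{Sim}. One implication therefore follows from
Fact~\ref{f:rs}. Conversely, let $c$ realise a global $M$-invariant extension $q$
of the $\LL$-type of $\nabla a$ over $B$. We evaluate differential polynomials at
$c$ as ordinary polynomials. Write $P\in\U\{x\}$ as $\sum u_jP_j+\sum u'_iQ_i$,
where $u_j,u_i'\in\U$ and $(P_j,Q_i)$ is adapted to $a$ over $M$. By
Fact~\ref{f:free}, $v(P(c))=\min v(u_jP_j(c))$. As $c$ and $\nabla a$ have the same
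$\LL$-type over $M$, we have $Q_i(c)=(\partial Q_i)(c)=0$ and
$v((\partial P_j)(c))\geq v(P_j(c))$. Leibniz's rule gives
$v((\partial P)(c))\geq v(P(c))$. So $\U(c)$ is a contractive extension of $\U$,
and $q=\nabla p$ for a global extension $p$ of $\tp(a/B)$. By Fact~\ref{f:rs}, $p$
is $M$-invariant.
\end{proof}

\section{Spaces of definable types}

Let $\phi(x;y)$ be an $\LD$-formula. By quantifier elimination it is equivalent
to $\theta(\nabla_nx;\nabla_ny)$ for some $\LL$-formula $\theta(\bar x;\bar y)$,
which we fix.

\begin{lemma}\label{lem:unif}
There is a formula $\delta_\phi(y;z)$, with $z$ ranging over a
$\emptyset$-definable set in the geometric sorts, such that for every definable
global $\LL$-type $q(\bar x)$ there is a unique $e$ with
\[\theta(\bar x;\nabla_nb)\in q\iff{}\models\delta_\phi(b;e)
\qquad\text{for all }b\in\U.\]
\end{lemma}

\begin{proof}
If $M\subseteq L$ is a tame pair of models of $\ACVF$ and $c\in L$, then
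$\theta(c;M)$ is $\LL(M)$-definable. These pairs form an elementary class. By
compactness and the usual coding, one formula defines all these sets, as in
\cite{CY}. Substitute $\nabla_ny$ for $\bar y$ and pass to canonical parameters.
\end{proof}

We write $e=c_\phi(q)$. If $p$ is a definable global type, then $\nabla_np$ is
definable by Fact~\ref{f:rs}, and $c_\phi(p):=c_\phi(\nabla_np)$ is the canonical
parameter of its $\phi$-definition. For a finite set $\Delta$ of formulas, put
$c_\Delta(p)=(c_\phi(p))_{\phi\in\Delta}$.

\begin{theorem}\label{thm:strict}
For every finite $\Delta$, the set
\[D_\Delta=\{c_\Delta(p): p\text{ a definable global type}\}\]
is $\emptyset$-definable. So is the set of the $c_\Delta(p)$ with $p$ stably
dominated.
\end{theorem}

\begin{proof}
Let $T_P$ be the theory of tame pairs $M\prec N$ of models of $\VDF$ that satisfy
the following axioms.
\begin{enumerate}
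\item[$(k)$] For all $f\in k(N)\{Y\}$ of order $m\geq1$ and all
$c_1,\dots,c_d\in k(N)$, there is a zero of $f$ in $k(N)$ which is not a zero of
any non-zero $g$ of order less than $m$ and degree at most $d$ with coefficients
in $\sum k(M)c_i$.
\item[$(\Gamma)$] The group $\Gamma(N)$ has an element above $\Gamma(M)$, and a
positive element below all positive elements of $\Gamma(M)$.
\end{enumerate}
This theory is consistent. Take $k_0\prec k_1\models\DCF$ with $k_1$
$|k_0|^+$-saturated, and the Hahn fields
$k_0((t^{\Q}))\subseteq k_1((t^{\Q\times\Q\times\Q}))$. Here the derivation acts on
coefficients, the order is lexicographic, and $\Q$ is the middle factor.

\begin{claim}
If $(N,M)\models T_P$ is $\aleph_1$-saturated, every definable type $p(x)$ over
$M$ is realised in $N$.
\end{claim}

Let $p$ be definable over a countable $M_0\prec M$, let $a\models p$ in some
extension of $M$, and put $F=M_0\gen a$. By Facts~\ref{f:rs} and~\ref{f:tame},
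$F$ is separated over $M_0$ and free from $M$, and $M\gen a^{\alg}$ is tame over
$M$.

Let $E\subseteq k(N)$ be countable and $\ell=k(M)\gen E$. Let $f\in\ell\{Y\}$ be
irreducible of order $m$. By $(k)$ and saturation, $f$ has a zero $c\in k(N)$ such
that $c,\dots,\partial^{m-1}c$ are algebraically independent over $\ell$. So $f$ is
the minimal polynomial of $c$. Taking $f=\partial^mY$ for growing $m$, we also
find an element differentially transcendental over $\ell$. Thus $k(N)$ realises
every $1$-type over $\ell$. Since $k(F)$ is countable, its type over $k(M)$ is
realised in $k(N)$.

By tameness, the divisible hull of $\Gamma(M)+\Gamma(F)$ is a lexicographic product
$H_\infty\times\Gamma(M)\times H_0$, where $H_\infty$ and $H_0$ are countable.
Likewise $\Gamma(N)=H'_\infty\times\Gamma(M)\times H'_0$. The ordered groups
$H'_\infty$ and $H'_0$ are divisible, non-trivial by $(\Gamma)$, and interpretable
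in the pair, hence $\aleph_1$-saturated. So the type of $\Gamma(F)$ over
$\Gamma(M)$ is realised in $\Gamma(N)$.

By $(*)$, these two realisations are induced by an embedding $F\to N$ over $M_0$.
Let $a'$ be the image of $a$. Then $M_0\gen{a'}$ is also free from $M$. Write
$P\in M\{x\}$ as $\sum m_jP_j+\sum m'_iQ_i$, with $(P_j,Q_i)$ adapted to $a$ over
$M_0$. By Fact~\ref{f:free},
\[v(P(a))=\min\bigl(v(m_j)+v(P_j(a))\bigr),\]
and the same formula holds for $a'$. The values $v(P_j(a))$ and $v(P_j(a'))$
correspond under an isomorphism over $\Gamma(M)$. By quantifier elimination
$a'\models p$, which proves the claim.

Let $\chi(z)$ be the formula of the pair which says that $z\in M$ and that, for
some $a\in N$, we have $\phi(a;M)=\delta_\phi(M;z_\phi)$ for all $\phi\in\Delta$.
Consider an $\aleph_1$-saturated model of $T_P$. By tameness and the claim,
$\chi(e)$ holds if and only if $e=c_\Delta(p)$ for some $M$-definable $p$. Such a
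$p$ is definable over a countable submodel containing $e$, and this submodel can
be embedded in any $\aleph_1$-saturated model over any realisation of $\tp(e)$.
So the truth of $\chi(e)$ depends only on the type of $e$ in $M$. By compactness,
$\chi$ is equivalent modulo $T_P$ to a formula $\zeta(z)$ of $\VDF$, evaluated in
$M$. Every type over $\emptyset$ is realised in the smaller field of some
$\aleph_1$-saturated model of $T_P$. Hence $\zeta$ defines $D_\Delta$.

For stably dominated types, replace $(\Gamma)$ by $\Gamma(N)=\Gamma(M)$. This
theory is consistent by the same construction. By Fact~\ref{f:rid}, a definable
type $\tp(a/M)$ is stably dominated exactly when $\Gamma(M\gen a)=\Gamma(M)$. The
proof is then the same, with no value group to embed.
\end{proof}

Recall that a pro-definable set is \emph{strict} if it is an inverse limit of
definable sets along surjective definable maps.

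\begin{corollary}\label{cor:strict}
Let $X$ be a definable subset of a power of the valued field. The definable types
on $X$, and the stably dominated types on $X$, form strict pro-definable sets.
Moreover, for every model $M$, every $e\in D_\Delta(M)$ is $c_\Delta(p)$ for some
$M$-definable $p$.
\end{corollary}

\begin{proof}
Let $\Delta=\Delta_0\subseteq\Delta_1\subseteq\cdots$ be finite sets exhausting the
formulas in $x$. The projections $D_{\Delta_{j+1}}\to D_{\Delta_j}$ are onto. A
point of the inverse limit is a definition scheme each finite part of which is
consistent, so it is a definable type. The same holds for stably dominated types,
since orthogonality to $\Gamma$ can be checked one formula at a time. Lying on $X$
is a definable condition on one coordinate. Finally, the projections are onto on
$M$-points, so $e$ lifts to an $M$-point of the limit.
\end{proof}

We write $D_\phi$ for $D_{\{\phi\}}$. Contractivity in bounded degree is enough to
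land in this set.

\begin{proposition}\label{prop:degree}
There is an integer $N$, depending only on $\theta$, such that
$c_\phi(q)\in D_\phi$ for every definable $N$-contractive global $\LL$-type
$q(\bar x)$.
\end{proposition}

\begin{proof}
Consider the structures $(L,M,c)$, where $M\models\VDF$, $L\models\ACVF$ is tame
over $M$, and $c$ is an $\bar x$-tuple from $L$. They form an elementary class.
The two following statements are first order:
\begin{itemize}
\item the $\LL$-type of $c$ over $M$ is $N$-contractive;
\item there is $e\in D_\phi(M)$ with
$\{b\in M:\theta(c;\nabla_nb)\}=\delta_\phi(M;e)$.
\end{itemize}
By compactness, it suffices to prove the second when the first holds for all $N$.
Let $q$ be the global definable extension of the $\LL$-type of $c$ over $M$. For
each $N$, being $N$-contractive is an $\LD$-condition on the definition of $q$. So
$q$ is contractive. By Proposition~\ref{prop:lift}, $c_\phi(q)\in D_\phi$. It lies
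in $M$ because $q$ is $M$-definable.
\end{proof}

\section{Forking}

We begin by moving definable types between bases. The first lemma is a form of
an argument used by Hrushovski \cite{Hru} to eliminate imaginaries.

\begin{lemma}\label{lem:model}
Let $A=\acl(A)$ and let $r$ be an $A$-definable global type, in a small and
possibly empty tuple of variables. Then $r$ extends to an $A$-definable type whose
realisations enumerate a model containing $A$.
\end{lemma}

\begin{proof}
Let $c\models r$ and $d\in\acl(Ac)$, and let $\rho(c,z)$, with parameters in $\U$,
isolate $\tp(d/\U c)$. Then $\chi(c,d;u)$ is equivalent, for $u\in\U$, to
$\forall z\,(\rho(c,z)\to\chi(c,z;u))$. So $\tp(cd/\U)$ is definable. Its conjugates
over $A$ all extend $r\cup\tp(cd/A)$, so there are finitely many of them, and it
is definable over $\acl(A)=A$. Hence the type of $\acl(Ac)$ over $\U$ is
$A$-definable.

By Fact~\ref{f:rid}, any non-empty $Ac$-definable set lies in a type definable over
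$\acl(Ac)$. If $d'$ realises this type over $\U\cup\acl(Ac)$, the type of
$\acl(Ac)d'$ over $\U$ is again $A$-definable. We iterate until the Tarski--Vaught
test is met.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $A=\acl(A)$, and let $c$ be a tuple such that $\tp(c/Ab)$ extends to an
$A$-definable global type. If $\models\delta_\phi(b;e)$ for some
$e\in D_\phi(\acl(Ac))$, then $\phi(x;b)$ lies in an $A$-definable global type.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:model}, $c$ extends to an enumeration $m$ of a model containing
$A$ such that $\tp(m/Ab)$ extends to an $A$-definable type $r$. By
Corollary~\ref{cor:strict}, there is an $m$-definable type $p_m$ with
$c_\phi(p_m)=e$. It contains $\phi(x;b)$. Let $m'\models r$ and let $a$ realise
$p_{m'}$ over $\U m'$. Then $\tp(a/\U)$ is $A$-definable, and it contains
$\phi(x;b)$ because $m'\equiv_{Ab}m$.
\end{proof}

Over a spherically complete model, the problem reduces to the value group. There
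we use the following case of the theorem of Simon and Starchenko.

\begin{fact}[\cite{SS}]\label{f:doag}
In the theory of divisible ordered abelian groups, a formula which does not fork
over a model lies in a global type definable over that model.
\end{fact}

\begin{proposition}\label{prop:sph}
Let $M\prec\U$ be spherically complete. If $\phi(x;b)$ lies in an $M$-invariant
global type $p$, then it lies in an $M$-definable one.
\end{proposition}

\begin{proof}
We may assume that $\phi$ is quantifier free. Let $V$ be the $M$-span of the
differential monomials in $x$ that occur in $\phi$. Let $a\models p$ in a larger
monster model, put $F=M\gen a$, and let $(P_j,Q_i)$ be a basis of $V$ adapted to
$a$. For a tuple $\gamma$ from $\Gamma$, say that a type \emph{has profile}
$\gamma$ if it contains the formulas $Q_i=0$ and, for all parameters $u$,
\[v\Bigl(\sum u_jP_j\Bigr)=\min\bigl(v(u_j)+\gamma_j\bigr).\]
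The profile decides all instances of $\phi$. More precisely, there is a formula
$\rho(\gamma)$ of ordered groups, with parameters in $\dcl(Mb)$, such that a type
of profile $\gamma$ contains $\phi(x;b)$ if and only if $\rho(\gamma)$ holds. Put
$\gamma^0_j=v(P_j(a))$. By Fact~\ref{f:free}, the displayed equality holds at $a$
with $\gamma=\gamma^0$ for all $u\in\U$. Hence $\rho(\gamma^0)$ holds.

Let $W$ be the set of profiles of definable types. Apply Theorem~\ref{thm:strict}
to $\phi$ and to the formula $v(P(x))=v(u_0)$, where $u_0$ and the coefficients of
$P$ on our monomials are the parameters. We find that $W$ is $M$-definable, and
that there is an $M$-definable map $f:W\to D_\phi$ sending the profile of a
definable type $p'$ to $c_\phi(p')$.

\begin{claim}
We have $\gamma^0\in W$.
\end{claim}

Let $M'\succ M$ be a spherically complete model with
$\Gamma(F)\subseteq\Gamma(M')$. The group $H=\Gamma(F)/\Gamma(M)$ is torsion free.
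Order it arbitrarily, and order $\Gamma(M')\times H$ lexicographically. The map
\[\iota:\Gamma(F)\to\Gamma(M')\times H,\qquad
\gamma\mapsto(\gamma,\gamma+\Gamma(M)),\]
is an embedding of ordered groups over $\Gamma(M)$, and its image meets
$\Gamma(M')$ in $\Gamma(M)$. Embed $\Gamma(M')\times H$ over $\Gamma(M')$ in the
value group of a saturated extension of $M'$. Embed $k(F)$ over $k(M)$ in its
residue field, independently from $k(M')$. By $(*)$, we obtain $a'\equiv_Ma$ such
that $M\gen{a'}$ is free from $M'$ and its values are given by $\iota$. By
Fact~\ref{f:free}, the value group of $M'\gen{a'}$ is contained in
$\Gamma(M')\times H$, and
\[v\Bigl(\sum u_jP_j(a')\Bigr)=\min\bigl(v(u_j)+\iota\gamma^0_j\bigr)
\qquad\text{for all }u\in M'.\]
Now coarsen the valuation of $M'\gen{a'}$ by the convex subgroup $0\times H$. The
derivation stays contractive and the valuation of $M'$ does not change. The new
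value group is $\Gamma(M')$. By Fact~\ref{f:tame}, the new type of $a'$ over $M'$
is definable. It has profile $\gamma^0$ over $M'$, hence so does its definable
extension. This proves the claim.

By quantifier elimination, $W$ is defined over $\Gamma(M)$ in the ordered group
$\Gamma$, and the type of $\gamma^0$ over $\Gamma(\U)$ is $\Gamma(M)$-invariant. So
$W\wedge\rho$ does not fork over $\Gamma(M)$. By Fact~\ref{f:doag} it lies in a
$\Gamma(M)$-definable type of ordered groups, which determines an $M$-definable
global type $r$ of $\VDF$. Let $\gamma\models r|Mb$. Then
$f(\gamma)\in D_\phi(\dcl(M\gamma))$ and $\models\delta_\phi(b;f(\gamma))$. We
conclude by Lemma~\ref{lem:descent}.
\end{proof}

Forking over a set is the same as forking over its algebraic closure, so the next
theorem covers all bases.

\begin{theorem}\label{thm:main}
Let $\theta(\bar x;\bar y)$ be an $\LL$-formula and
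$\phi(x;y)=\theta(\nabla_nx;\nabla_ny)$. There is an integer $N$ such that, for
every $A=\acl(A)\subseteq\U^{\mathrm{eq}}$ and every $b$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $\phi(x;b)$ does not fork over $A$;
\item[(ii)] $\phi(x;b)$ lies in an $A$-definable global type;
\item[(iii)] $\models\delta_\phi(b;e)$ for some $e\in D_\phi(A)$;
\item[(iv)] $\theta(\bar x;\nabla_nb)$ lies in a $\Geom(A)$-definable
$N$-contractive global $\LL$-type.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N$ be given by Proposition~\ref{prop:degree}. If $p$ is as in (ii), then
$\nabla_np$ is as in (iv), by Fact~\ref{f:rs}. If $q$ is as in (iv), then
$e=c_\phi(q)$ is as in (iii), by the choice of $N$. Lemma~\ref{lem:descent}, with
$c$ empty, shows that (iii) implies (ii). Clearly (ii) implies (i).

Assume (i). By Lemma~\ref{lem:model}, there is a model $M_0\supseteq A$ whose type
over $Ab$ extends to an $A$-definable global type. Let $M\succ M_0$ be spherically
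complete. Moving $M$ over $M_0$, we may assume that $\tp(M/M_0b)$ is finitely
satisfiable in $M_0$. The formula $\phi(x;b)$ does not fork over $M$, so by $\NIP$
it lies in an $M$-invariant type. By Proposition~\ref{prop:sph}, there is
$e\in D_\phi(M)$ with $\models\delta_\phi(b;e)$. By finite satisfiability, there is
such an $e$ in $D_\phi(M_0)$. Lemma~\ref{lem:descent} now gives (ii).
\end{proof}

\begin{corollary}
Let $A=\acl(A)\subseteq B$. A type over $B$ does not fork over $A$ if and only if
it is a limit of restrictions of $A$-definable global types. In particular, the
$A$-definable types are dense in the space of $A$-invariant global types.\qed
\end{corollary}

\begin{remark}
One can compute $N$ from $\theta$. The formula $\delta_\phi$, the formula $\zeta$
defining $D_\phi$ and the integer $N$ were each obtained by compactness in a
recursively axiomatised theory. They can therefore be found, in this order, by
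enumerating proofs.
\end{remark}

\section{Prolongations}

We now show that the contractivity condition in Theorem~\ref{thm:main} cannot be
absorbed into the formula. Let $\epsilon\in\mm$ be a non-zero constant, and put
$L_1=1-\epsilon\partial$ and $L_2=1+\epsilon\partial$. These operators preserve
the valuation, so they are injective in $\VDF$. Rideau \cite{Rid}, who credits
Hrushovski and Scanlon, used this to show that the definable closure is
unexpectedly large. We use it differently. The operators have non-zero formal
zeros $z$ and $z^{-1}$, whose product is a constant. The parameters below let a
formula speak about this product without revealing either factor.

Fix $\beta,b_0,\dots,b_4\in\OO$ whose residues are differentially independent over
$\Q$, and let $b=(\epsilon,\beta,b_0,\dots,b_4)$. In the variables
$x=(u_1,u_2,g,w_0,w_1,w_2)$, put
\begin{gather*}
E_0=g-u_1u_2+\beta w_0-b_0-b_1u_1-b_2u_2,\\
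E_1=L_1u_1+\beta w_1-b_3,\qquad E_2=L_2u_2+\beta w_2-b_4,
\end{gather*}
and let $\phi(x;b)$ be the formula
\[0<v(g)<\infty\ \wedge\ \bigwedge_{i\leq2}v(E_i)>v(g).\]

\begin{lemma}\label{lem:dalg}
Every small differential subfield $F$ of $\U$, together with any small set of
constants, is contained in a small model which is differentially algebraic over
$F$.
\end{lemma}

\begin{proof}
Let $F'$ be the field of all elements of $\U$ differentially algebraic over $F$.
It is algebraically closed, $\partial$-henselian, and contains all the constants.
Suppose that $c\in k(\U)$ is differentially algebraic over $k(F')$. The separant of
its minimal polynomial does not vanish at $c$, so $c$ lifts to a zero of a lift of
this polynomial. Thus $c\in k(F')$, and $k(F')$ is differentially closed. Hence
$F'\prec\U$, and we apply the L\"owenheim--Skolem theorem.
\end{proof}

\begin{theorem}\label{thm:counter}
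For every small differential field $B$ containing $b$, there are a model
$A\prec\U$ and a realisation $a$ of $\phi(x;b)$ such that:
\begin{enumerate}
\item[(i)] $\phi(x;b)$ divides over $A$;
\item[(ii)] the $\LL$-type of $\nabla a$ over $B\gen A$ is finitely satisfiable
in $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $s=(s_1,s_2)\in\OO^2$ with residues differentially independent over $k(B)$.
Define $r_0,\dots,r_4\in\OO$ by
\begin{equation}\label{eq:b}
\begin{gathered}
b_0=\beta r_0+s_1s_2,\qquad b_1=\beta r_1-s_2,\qquad b_2=\beta r_2-s_1,\\
b_3=\beta r_3+L_1s_1,\qquad b_4=\beta r_4+L_2s_2,
\end{gathered}
\end{equation}
and put $\sigma=(s_1,s_2,r_0,\dots,r_4)$. The residues of $(\beta,\sigma)$ generate
the same differential field as those of $(\beta,b_0,\dots,b_4,s_1,s_2)$, so they are
differentially independent over $\Q$. We have $E_i=X_i+\beta Y_i$, where
\begin{align*}
X_0&=g-(u_1-s_1)(u_2-s_2), & Y_0&=w_0-r_0-r_1u_1-r_2u_2,\\
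X_1&=L_1(u_1-s_1), & Y_1&=w_1-r_3,\\
X_2&=L_2(u_2-s_2), & Y_2&=w_2-r_4.
\end{align*}

We build $A$ as the union of a chain of small models $A_n$. Write
$B_n=B\gen{A_n}$ and $F_n=B_n\gen s$, and note that $\sigma\in F_n$. Let
$A_0\ni\epsilon$ be differentially algebraic over $\Q$. Given $A_n$, choose non-zero
constants $\tau_n$ and $\rho_n$ with
\[v(\tau_n)>\Gamma(F_n)\quad\text{and}\quad
v(\rho_n)>\Gamma(F_n)+\mathbb Z\,v(\tau_n).\]
Choose $h_n\in\OO^7$ with residues differentially independent over $k(F_n)$, and put
$\sigma_n=\sigma+\rho_nh_n$. By Lemma~\ref{lem:dalg}, there is a model $A_{n+1}$
which contains $A_n,\sigma_n,\tau_n,\rho_n$ and is differentially algebraic over
$A_n\gen{\sigma_n}$. The tuple $\sigma_n$ is differentially independent over $F_n$.
By exchange and induction, $s$ is differentially independent over every $B_n$.

Let us prove (i). The residues of $\beta,\sigma,h_0,h_1,\dots$ are differentially
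independent over $\Q$, since $h_j\in F_n$ for $j<n$. So the residue $\bar\beta$ is
differentially transcendental over the residue field of
$F=\Q\gen{\sigma,h_0,h_1,\dots}$. The field $A\gen\sigma$ is contained in a union of
differential field extensions of $F$ of finite transcendence degree. Hence its
residue field is differentially algebraic over $k(F)$, and $\bar\beta$ is
transcendental over it. By quantifier elimination, $\beta$ has infinitely many
conjugates over $A\sigma$ with pairwise distinct residues. Through \eqref{eq:b},
they give conjugates of $b$ over $A$.

Suppose that some $x$ satisfies $\phi$ for two of these conjugates. Subtracting,
we get $v(Y_i)>v(g)$, and then $v(X_i)>v(g)$, for all $i$. As $L_1$ and $L_2$
preserve the valuation, $v(u_i-s_i)>v(g)>0$. So $v(X_0)=v(g)$, a contradiction.
This proves (i).

For (ii), fix $n$ and write $\tau=\tau_n$, $\rho=\rho_n$,
$h_n=(d_1,d_2,c_0,\dots,c_4)$ and $\sigma_n=(s'_1,s'_2,r'_0,\dots,r'_4)$. Extend
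$\partial$ to the ring $\U[z,z^{-1}]$ by $\partial z=\epsilon^{-1}z$, so that
$L_1z=L_2z^{-1}=0$. Let $\ev:\U[z,z^{-1}]\to\U$ be the morphism of $\U$-algebras
sending $z$ to $1$. It does not commute with $\partial$. Let $\xi$ be the point of
this ring given by
\begin{gather*}
u_1=s'_1+\tau z,\qquad u_2=s'_2+\tau z^{-1},\qquad g=\tau^2,\\
w_0=r'_0+r'_1u_1+r'_2u_2,\qquad w_1=r'_3,\qquad w_2=r'_4.
\end{gather*}
Put $\xi_n=\ev(\nabla\xi)$. This is a tuple from $A_{n+1}$. The value at $\xi_n$ of
$P\in\U\{x\}$, seen as an ordinary polynomial, is $\ev(P(\xi))$. We compute
\begin{gather*}
E_0(\xi)=\rho\bigl(\beta(c_0+c_1u_1+c_2u_2)-\tau d_1z^{-1}-\tau d_2z
-\rho d_1d_2\bigr),\\
E_1(\xi)=\rho(L_1d_1+\beta c_3),\qquad E_2(\xi)=\rho(L_2d_2+\beta c_4).
\end{gather*}
Let $e_0=\beta(c_0+c_1s_1+c_2s_2)$, $e_1=d_1+\beta c_3$ and $e_2=d_2+\beta c_4$.
Their residues are differentially independent over $k(F_n)$. Since
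$v(\tau\epsilon^{-j})>\Gamma(F_n)$ for all $j$, we have
\begin{equation}\label{eq:approx}
v\bigl(\ev(\partial^ju_i(\xi))-\partial^js_i\bigr)>\Gamma(F_n)
\quad\text{and}\quad
\ev(\partial^jE_i(\xi))\in\rho(\partial^je_i+\mm).
\end{equation}
Let $a_n$ be the point of $\U$ with $u_i=s_i$, $g=\tau^2$, and the $w_i$ chosen so
that $E_i(a_n)=\rho e_i$. It satisfies $\phi(x;b)$.

\begin{claim}
The tuples $\xi_n$ and $\nabla a_n$ have the same $\LL$-type over $B_n$.
\end{claim}

As $\beta\neq0$, we have $B_n\{x\}=B_n\{u_1,u_2,g,E_0,E_1,E_2\}$. The proper
derivatives of $g$ vanish at both tuples. So it is enough to compare the values of
the polynomials
\[P=\sum_{l,\mu}P_{l,\mu}\,g^l\mu,\]
where $P_{l,\mu}\in B_n\{u_1,u_2\}$ and $\mu$ runs through the monomials in the
$\partial^jE_i$. If $P_{l,\mu}\neq0$, then $P_{l,\mu}(s)\neq0$, because $s$ is
differentially independent over $B_n$. By \eqref{eq:approx}, the value of
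$P_{l,\mu}$ at $\xi_n$ then lies in $P_{l,\mu}(s)(1+\mm)$. At either tuple, the term
of index $(l,\mu)$ thus has valuation
\[v(P_{l,\mu}(s))+2l\,v(\tau)+\deg(\mu)\,v(\rho).\]
By the choice of $\tau$ and $\rho$, the terms of least valuation share the same $l$
and the same $\deg(\mu)$. They do not cancel, because the residues of the
$\partial^je_i$ are algebraically independent over $k(F_n)$. So $P$ has the same
valuation at both tuples. The claim follows by quantifier elimination in $\ACVF$.

Let $a$ realise the limit of the types $\tp(a_n/B\gen A)$ along a non-principal
ultrafilter. Then $a$ satisfies $\phi(x;b)$. An $\LL(B\gen A)$-formula true of
$\nabla a$ is true of $\nabla a_n$ for infinitely many $n$. By the claim, it is true
of some $\xi_n$, which is a tuple from $A$. This proves (ii).
\end{proof}

\begin{corollary}
Let $\phi(x;b)$ be as above.
\begin{enumerate}
\item[(i)] Let $\psi$ be any $\LL(\U)$-formula such that $\phi(x;b)$ implies
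$\psi(\nabla x)$. There is a model over which $\phi(x;b)$ forks in $\VDF$ and
$\psi$ does not fork in $\ACVF$.
\item[(ii)] There are a model $A$, a differential field $C\supseteq A$ and a tuple
$a$ such that $\tp(a/C)$ forks over $A$, while the $\LL$-type of $\nabla a$ over $C$
does not.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{thm:counter} to a field $B$ containing $b$ and the
parameters of $\psi$. Then $\psi$ has a point in $A$. For (ii), take
$C=B\gen A$.
\end{proof}

\begin{remark}
Part (i) answers the question of \cite{RS}, and part (ii) shows that spherical
completeness cannot be dropped from Proposition~\ref{prop:indep}. Two things are
not achieved here. We have no explicit bound for the degree $N$ of
Theorem~\ref{thm:main}. And Corollary~\ref{cor:strict} is only the first step of a
differential version of \cite{HL}: we do not know whether the stable completion of
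a differential variety retracts onto a set internal to the value group.
\end{remark}

\end{document}
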